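\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Radial Riesz Transforms and the Norm of the\\ Bessel Conjugate Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $L^p$ norm of the vector of Riesz transforms on radial functions in $\R^d$ for $d\ge3$. For all $1<p<\infty$ it equals the norm $\cot(\pi/2p^*)$ of the Hilbert transform, where $p^*=\max\{p,p/(p-1)\}$. This answers a question of Ba\~nuelos and Os\k{e}kowski in these dimensions; they had obtained the value for $p\ge3$. More generally, we show that the Bessel conjugate operator of Muckenhoupt and Stein has this norm for every real parameter $\lambda\ge1$ and $1<p\le4$. The proof rests on an explicit vector field with non-negative divergence, attached to each solution of the generalized Cauchy--Riemann equations. As a further application we compute the norm of the Riesz transform of the Laplacian with drift on the line.
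\end{abstract}

\section{Introduction}

Only a few singular integral operators have an explicitly known $L^p$ norm. The basic example is the Hilbert transform. By the theorem of Pichorides and Cole \cite{P} its norm on $L^p(\R)$ is
\[
C_p=\cot\frac{\pi}{2p^*},\qquad p^*=\max\{p,p'\},\quad p'=\frac p{p-1}.
\]
Each single Riesz transform on $\R^d$ has the same norm \cite{IM,BW}. The full vector $\mathbf R=\nabla(-\Delta)^{-1/2}$ obeys a bound independent of $d$ \cite{St}, and it was conjectured that $C_p$ is again the best constant. This was recently disproved for all $d\ge2$ and $p\ne2$ by Ba\~nuelos and Os\k{e}kowski, by Domelevo and Petermichl, and by Huang, see \cite{BO2,DP}.

It is natural to ask whether radial symmetry restores the constant $C_p$. On radial functions $\mathbf R$ reduces to the Bessel conjugate operator
\[
R_\lambda=\frac{d}{dx}\Big(-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac d{dx}\Big)^{-1/2}
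\quad\mbox{on } L^p((0,\infty),x^{2\lambda}dx),
\]
with $d=2\lambda+1$. Muckenhoupt and Stein \cite{MS} proved its boundedness, and Villani \cite{Vi} gave bounds independent of $\lambda$. Ba\~nuelos and Os\k{e}kowski \cite{BO1} showed by a Bellman function argument that the norm equals $C_p$ for $p\ge3$, and they obtained estimates within one percent of $C_p$ for $2<p<3$. They conjecture that the norm is $C_p$ for the other exponents as well. For radial functions this is posed as an open question in \cite[Section 8.3]{BO2}. The range $p<2$ does not follow from $p>2$ by duality, because $R_\lambda$ is not skew-adjoint. To our knowledge the exact norm was not known for any $p<2$ and $\lambda>0$.

We prove that $\|R_\lambda\|_{p\to p}=C_p$ for all $\lambda\ge1$ and $1<p\le4$ (Theorem \ref{main}). The main case is $1<p<2$. Together with \cite{BO1} this settles the question for radial functions for all exponents in every dimension $d\ge3$. Our argument does not reach $0<\lambda<1$, and in particular it does not cover the plane.

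The classical proof for the Hilbert transform, in the form given by Verbitsky \cite{Ve} and Ess\'en \cite{E}, composes an analytic function with a superharmonic majorant $U$. We use the same $U$, but for the adjoint of $R_\lambda$. The drift $2\lambda/x$ produces an error term which has no sign, and which is present even in the sector where $U$ is harmonic and has nothing to spare. We compensate it by adding a correction, built from $U$ and its harmonic conjugate, to the vector field occurring in Green's formula. The coefficients of the correction depend on the ratio of the two variables in the quarter plane. The correction then has to be continued to the complementary sector at a cost which the Laplacian of $U$ can absorb.

Section 2 contains the construction of the vector field and a sharp inequality for solutions of the generalized Cauchy--Riemann equations. In Section 3 we apply this inequality to the Bessel conjugate operator, to radial functions and to the Laplacian with drift.

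\section{Conjugate pairs in the quarter plane}
\subsection{Notation and Preliminaries}

Fix $\lambda\ge1$. For $t\ge0$ and $x>0$ we put
\[
d=2\lambda+1,\qquad \nu=\frac1{2\lambda}\in\Big(0,\frac12\Big],\qquad b=\frac{2\lambda}x,\qquad s=tb .
\]
Then $\partial_xb=-\nu b^2$, $\partial_ts=b$ and $\partial_xs=-\nu bs$. The divergence of a field $J=(J^1,J^2)$ with respect to the weight $x^{2\lambda}$ is
\[
\Div J=\partial_tJ^1+\partial_xJ^2+bJ^2 .
\]

\begin{Def}
A function $z=u+iv$ is called a \emph{conjugate pair} if it is smooth on $[0,\infty)\times(0,\infty)$, real analytic for $t>0$, and satisfies
\begin{gather}
u_t=v_x+bv,\qquad v_t=-u_x,\label{CR}\\
|z|+(1+t+x)|\nabla z|\le C(1+t+x)^{-d}.\label{decay}
\end{gather}
\end{Def}

With $\mathcal L=\partial_t^2+\partial_x^2+b\partial_x$, the system (\ref{CR}) gives $\mathcal Lu=0$ and $\mathcal Lv=\nu b^2v$. If $z\not\equiv0$, then $z$ does not take all its values in one line through the origin. Indeed, $v\equiv0$ forces $u$ to be constant, hence zero. If $u\equiv cv$, then $(1+c^2)v_x+bv=0$, and this equation has no bounded solution except $v=0$. By analyticity, the preimage under $z$ of any line through the origin is therefore a null set.

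Throughout this section $q\ge4/3$ and $q\ne2$. We use the constants
\begin{gather*}
m=q-1,\qquad \eps=|q-2|,\qquad \theta_0=\frac\pi{2q},\qquad \tau=\tan\frac{\pi}{2q^*}=\frac1{C_q}<1,\\
\sigma=\sin\theta_0\cos\theta_0,\qquad \kappa=(q-2)\sigma,\qquad \mu=1-q\sin^2\frac{\pi}{2q^*}.
\end{gather*}
Note that $m\theta_0=\pi/2-\theta_0$. In the $z$-plane let
\[
X=\tau|u|/|v|,\qquad \iota=\sgn(uv).
\]
Let $\Sigma$ be the closed double sector $\{X\ge1\}$ if $q>2$, and $\{X\le1\}$ if $q<2$. In both cases its half-angle is $\theta_0$. We denote its complement by $\Omega$. Define $\gamma>0$ by requiring $\gamma|v|^q=\sigma|z|^q$ on $\partial\Sigma$, and set
\[
\omega=\gamma|v|^q,\qquad V=\gamma(\tau^q|u|^q-|v|^q)=\omega(X^q-1).
\]

On $\Sigma$ we define real functions $U,H$, even under $z\mapsto-z$, by
\[
U+iH=z^q\quad(q>2,\ u>0),\qquad U+iH=-(-iz)^q\quad(q<2,\ v>0).
\]
On $\Omega$ we put $U=V$. On $\Sigma$ we also need
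\[
\psi=vU_u-H,\qquad \chi=U+vH_u .
\]
All these functions are homogeneous of degree $q$. On the unit circle they are given as follows, where $|\theta|\le\theta_0$. If $q>2$ and $z=e^{i\theta}$, then $U=\cos q\theta$, $H=\sin q\theta$ and
\begin{equation}\label{pol1}
\begin{aligned}
\psi&=q\sin\theta\cos m\theta-\sin q\theta=\tfrac\eps2\sin q\theta-\tfrac q2\sin\eps\theta,\\
\chi&=q\sin\theta\sin m\theta+\cos q\theta,\\
\psi'&=-q\eps\sin\theta\sin m\theta,\qquad \chi'=q\eps\sin\theta\cos m\theta .
\end{aligned}
\end{equation}
If $q<2$ and $-iz=e^{i\theta}$, then $U=-\cos q\theta$, $H=-\sin q\theta$ and
\begin{equation}\label{pol2}
\begin{aligned}
\psi&=\sin q\theta-q\cos\theta\sin m\theta=\tfrac\eps2\sin q\theta+\tfrac q2\sin\eps\theta,\\
\chi&=q\cos\theta\cos m\theta-\cos q\theta,\\
\psi'&=q\eps\cos\theta\cos m\theta,\qquad \chi'=q\eps\cos\theta\sin m\theta .
\end{aligned}
\end{equation}
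In both cases
\begin{equation}\label{rays}
U=0,\qquad H=\iota|z|^q,\qquad \psi=-\mu H\qquad\mbox{on }\partial\Sigma .
\end{equation}
Since $\psi$ is odd and strictly monotone in $\theta$, it follows that $\mu>0$.

The first lemma is classical \cite{P,Ve,E}. We include the short proof.

\begin{Lemma}\label{major}
We have $U\in C^1(\R^2)$ and $U\ge V$.
\end{Lemma}
\begin{proof}
On $\partial\Sigma$ both expressions for $U$ vanish, and both have $v$-derivative $-q\sigma|z|^q/v$. This gives the first claim.

Now let $0\le\theta\le\theta_0$, and let the upper signs refer to $q>2$. As a function of $\tan^q\theta$, the quotient $U/\cos^q\theta$ has derivative $\mp\sin m\theta/\sin^m\theta$. The $\theta$-derivative of the latter is $\pm m\sin((m-1)\theta)/\sin^q\theta\ge0$. So $U/\cos^q\theta$ is convex in $\tan^q\theta$. The function $V/\cos^q\theta$ is affine in $\tan^q\theta$, and it is the tangent at $\theta=\theta_0$.
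\end{proof}

On $\Omega$ we will use the quantities
\begin{equation}\label{defK}
e=\tau^2X^{q-2}\le\tau^2,\qquad \Lambda=\frac{q\eps}{m(1-e)},\qquad K=e\Lambda=\Lambda-|m-1/m| .
\end{equation}

\begin{Lemma}\label{elem}
Let $D=0.274$.
\begin{itemize}
\item[(a)] $K\le\min\{m,1/m\}+D$ on $\Omega$.
\item[(b)] If $q>2$, then $K\le 1/m+X^q/3$ on $\Omega$.
\item[(c)] If $q>2$, then $\mu\ge0.57\kappa$, $\ \sigma\le2m/q^2$ and $m\tau\le\pi/2$.
\end{itemize}
\end{Lemma}
\begin{proof}
Put $y=1-2/q^*$ and $\varphi=\pi y/2$. Then
\[
\frac{1-\tau^2}{1+\tau^2}=\sin\varphi,\qquad |m-1/m|=\frac{4y}{1-y^2},\qquad \min\{m,1/m\}=\frac{1-y}{1+y}.
\]

(a) $K$ increases with $e$, and for $e=\tau^2$ we get
\[
K-\min\{m,1/m\}+1=\frac{2(y/\sin\varphi-y^2)}{1-y^2}.
\]
The function $y/\sin(\pi y/2)$ has positive Taylor coefficients in $y^2$, so it is convex in $y^2\in[0,1]$. Hence it is at most $2/\pi+(1-2/\pi)y^2$. The right-hand side above is thus at most $4/\pi<1+D$.

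(b) We have $K-1/m=(m^2e-1)/(m(1-e))$. This expression equals $1/3$ at $e_1=(m+3)/(m(3m+1))$. So (a) gives $\tau^2\le e_1$, that is, $e\le e_1X^\eps$. The number $N=m^2e_1$ satisfies $1<N\le q/2$, and hence $q(1-1/N)\le\eps$. As $X\le1$, the inequality between the arithmetic and geometric means yields $NX^\eps\le1+(N-1)X^q$. Consequently,
\[
K-\frac1m\le\frac{(N-1)X^q}{m(1-e_1)}=\frac{X^q}3 .
\]

(c) We have $\mu=\frac q2(\sin\varphi-y)$ and $\kappa=\frac q2y\cos\varphi$. Put $c=1-2/\pi$ and $f(\varphi)=\sin\varphi-2\varphi/\pi-c\varphi\cos\varphi$. Then $f(0)=f'(0)=f(\pi/2)=0$. Moreover, $f''=(c\varphi\cot\varphi-1+2c)\sin\varphi$ changes sign once on $(0,\pi/2)$, from $+$ to $-$. Thus $f\ge0$, which means $\mu\ge(\pi/2-1)\kappa$.

The product formula for the cosine gives $2\sigma=\cos\varphi\le1-y^2=4m/q^2$. Finally, $\tau\le\theta_0/(1-2\theta_0/\pi)=\pi/(2m)$.
\end{proof}

\subsection{Construction of the vector field}

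We first choose a function $h(s)$ and two coefficients $a,\alpha$ which depend only on $\iota$.

If $q>2$, let $h(0)=0$ and
\[
h'(s)=\varrho\min\{s,2\},\qquad a=1-2k,\qquad \alpha=a-\iota,
\]
where
\[
(\varrho,k)=\Big(\frac13-\nu,\ 0\Big)\ \mbox{ if }\nu\le\frac13,\qquad
(\varrho,k)=\Big(\frac1{100},\ \frac{3\nu-1}{5m}\Big)\ \mbox{ if }\nu>\frac13 .
\]
Direct inspection shows that
\begin{equation}\label{hprop}
0\le\frac{h'}s\le\varrho,\qquad \frac{sh'}2\le h\le2\varrho s,\qquad \frac{h'}s+\frac h{2s}\ge\varrho .
\end{equation}
If $q<2$, let
\[
h=0,\qquad \alpha=\tfrac32,\qquad a=\tfrac32-\iota .
\]

Now let $z\not\equiv0$ be a conjugate pair. We regard $U,H,\psi,\chi,\omega,X$ as functions of $(t,x)$ by composing with $z$. Define $J=J_0+Y$, where
\begin{align*}
J_0&=\big(U-t\,\partial_tU,\ -t\,\partial_xU-s\,vU_v\big),\\
Y&=(s\psi,0)+\kappa s\,(U,-H)+(\mu s+\kappa h)\,(H,U)&&\mbox{if }z\in\Sigma,\\
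Y&=\eps\omega\,\big(\iota hX^q,\ s(\alpha X^q-a)\big)&&\mbox{if }z\in\Omega .
\end{align*}

The field $J_0$ is continuous by Lemma \ref{major}. By (\ref{rays}), both formulas for $Y$ give $(q-2)\iota\omega\,(h,-s)$ on $\partial\Sigma$. Inside $\Omega$ the sign $\iota$ jumps only at $u=0$ if $q>2$, and only at $v=0$ if $q<2$. In the first case $\iota$ occurs only as a factor of $|u|^q$, and in the second only as a factor of $|v|^q$. Hence $J$ is continuous. Note also that $J^1=U$ for $t=0$.

\begin{Lemma}\label{div}
(a) Where $z$ lies in the interior of $\Sigma$, we have $\Div J=bZ$ with
\begin{gather*}
Z=Z_0+sZ_1+\kappa\,(h\chi+h'H-\nu sh'U),\\
Z_0=\psi+\mu H+\kappa U,\qquad Z_1=\kappa\psi+\mu\chi+\nu(\kappa H-\mu U).
\end{gather*}
(b) Where $z\in\Omega$ and $uv\ne0$, we have $\Div J\ge bs\eps\omega E$ with
\[
E=(m+\nu)a-\frac\Lambda4\Big(\sgn(q-2)+a-\frac{\tau h}sX^m\Big)^2
+X^q\Big(\iota\frac{h'}s+(1-\nu)\alpha-\frac K4\alpha^2\Big).
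\]
\end{Lemma}
\begin{proof}
(a) From (\ref{CR}) and the relations $H_v=U_u$, $H_u=-U_v$ we obtain
\[
\partial_tU-\partial_xH=bvU_u,\qquad \partial_tH+\partial_xU=-bvU_v .
\]
These identities say that $\Div(U,-H)=b\psi$ and $\Div(H,U)=b\chi$. They also show that
\[
J_0+(s\psi,0)=(U,-H)+\big(-(\partial_x+b)(tH),\ \partial_t(tH)\big).
\]
The last field has divergence zero. With $P=\kappa s$ and $Q=\mu s+\kappa h$ it follows that
\[
b^{-1}\Div J=(1+P)\psi+Q\chi+(P'-\nu sQ')U+(Q'+\nu sP')H=Z .
\]

(b) Here $U_{uv}=0$, $v^2U_{uu}=qme\omega$, $v^2U_{vv}=-qm\omega$ and $vU_v=-q\omega$. Put
\[
\eta_1=\frac{u_x}{bv},\qquad \eta_2=\frac{u_t}{bv}.
\]
By (\ref{CR}), $v_t=-bv\eta_1$ and $v_x=bv(\eta_2-1)$. Using $\mathcal Lu=0$ and $\mathcal Lv=\nu b^2v$ we find
\begin{align*}
\Div J_0&=-t\big(U_{uu}|\nabla u|^2+U_{vv}|\nabla v|^2+b^2vU_v+b\,\partial_x(vU_v)\big)\\
&=bs\omega\big(qm(1-e)(\eta_1^2+\eta_2^2)-q(q-2)\eta_2\big).
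\end{align*}
Since $v\,\partial_u(\omega X^q)=q\iota\tau\omega X^m$, we also have
\[
\frac{\Div Y}{bs\eps\omega}=\iota\frac{h'}sX^q+q\frac{\tau h}sX^m\eta_2+(1-\nu)(\alpha X^q-a)+q\iota\tau\alpha X^m\eta_1-qa(\eta_2-1).
\]
Now add the two expressions, minimize over $(\eta_1,\eta_2)\in\R^2$, and use $\tau^2X^{2m}=eX^q$.
\end{proof}

\subsection{The sector of harmonicity}

\begin{Lemma}\label{inner}
We have $Z\ge0$ on $\Sigma$ for all $s\ge0$.
\end{Lemma}
\begin{proof}
By homogeneity and evenness we may use (\ref{pol1}) and (\ref{pol2}). We note that $\sin\eps\theta/\sin q\theta$ increases on $(0,\theta_0]$, because $\eps<q$.

\emph{The case $q>2$, $\theta\ge0$.} The function $\psi+\mu H$ has the form $c\sin q\theta-\frac q2\sin\eps\theta$ and vanishes at $\theta_0$. Hence it is non-negative, and so is $Z_0$.

The function $Z_1$ is affine in $\nu$. For $\nu=1$ it equals
\[
q\sin\theta\,(\kappa\cos m\theta+\mu\sin m\theta)\ge0 .
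\]
For $\nu=0$ its derivative is $q\eps\sin\theta\,(\mu\cos m\theta-\kappa\sin m\theta)$, which can change sign only from $+$ to $-$. Its values at $0$ and $\theta_0$ are $\mu$ and $2\mu\sigma$. Thus $Z_1\ge0$ for all $\nu\in[0,1]$.

By (\ref{pol1}) we have $\chi\ge1$ on the whole sector. So the last term of $Z$ is at least $\kappa(h-\nu sh')$, which is non-negative by (\ref{hprop}).

\emph{The case $q>2$, $\theta\le0$.} Put $S=-H\in[0,1]$, so that $S^2+U^2=1$. By (\ref{pol1}),
\[
Z_0''+q^2Z_0=2qm\sin\eps|\theta|,\qquad Z_0(-\theta_0)=Z_0'(-\theta_0)=0 .
\]
Therefore
\[
Z_0=2m\int_{-\theta_0}^\theta\sin q(\theta-\varphi)\,\sin\eps|\varphi|\,d\varphi\ge\frac{2m}q(1-S)\sin\eps|\theta| .
\]
Concavity of the sine gives $\sin\eps|\theta|\ge\eps S/q$. With Lemma \ref{elem}(c) we get $Z_0\ge\kappa S(1-S)$. Since $\psi\ge0$, $\chi\ge1$ and $\mu\ge0.57\kappa$, it follows that $Z\ge\kappa G$, where
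\[
G=S(1-S)+s\big(0.57(1-\nu U)-\nu S\big)+(h-\nu sh'U)-h'S .
\]
The term $h-\nu sh'U$ is non-negative by (\ref{hprop}).

If $\nu\le1/3$, then $\nu+\varrho=1/3$, and $G\ge s(0.57-0.19-1/3)\ge0$.

If $\nu>1/3$, then $\varrho=0.01$. As $G$ decreases in $\nu$, we may take $\nu=1/2$. For $0<s\le2$ we have
\[
G/s\ge\tfrac12S(1-S)+0.57-0.285U-0.51S .
\]
This is positive for $S\le1/2$. For $S\ge1/2$ we use $1-S\ge U^2/2$ and obtain the lower bound
\[
0.06-0.285U+0.76(1-S)\ge0.06-0.285U+0.38U^2>0 .
\]
For $s\ge2$ the function $G$ is affine in $s$. Its slope is
\[
0.59-0.295U-0.5S\ge0.59-\sqrt{0.295^2+0.5^2}>0 .
\]
So $G\ge0$ for all $s$.

\emph{The case $q<2$.} Here $Z=Z_0+sZ_1$ and $\kappa=-\eps\sigma$. By (\ref{pol2}),
\[
Z_0''+q^2Z_0=2qm\sin\eps\theta,\qquad Z_0(\theta_0)=Z_0'(\theta_0)=0 .
\]
As above this gives $Z_0\ge0$ on $[0,\theta_0]$. The odd function $\psi+\mu H$ has the form $\frac q2\sin\eps\theta-c\sin q\theta$ and vanishes at $\theta_0$, so it is non-negative on $[-\theta_0,0]$. Since $\kappa U\ge0$, we get $Z_0\ge0$ there as well.

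For $\nu=0$ we have $Z_1\ge\mu(m-|\kappa|)$, because $\chi\ge m$ and $|\psi|\le\mu$. This is non-negative, since $|\kappa|\le(1-m)/2$ and $m\ge1/3$. For $\nu=1$ we have
\[
Z_1=q\cos\theta\,(\mu\cos m\theta+|\kappa|\sin m\theta).
\]
The bracket is at least
\[
\mu\sin\theta_0-|\kappa|\cos\theta_0=\sin\theta_0\,(1-2\cos^2\theta_0)>0 .
\]
Hence $Z_1\ge0$ for all $\nu\in[0,1]$.
\end{proof}

\subsection{The complementary sector}

\begin{Lemma}\label{outer}
We have $E\ge0$ on $\Omega\cap\{uv\ne0\}$ for all $s>0$.
\end{Lemma}
\begin{proof}
For $q>2$ we have $X\le1$ and $\Lambda=m-1/m+K$. Put $\zeta=\tau hX^m/s$. By (\ref{hprop}), $0\le\zeta\le2/3$.

\emph{The case $q>2$, $\nu\le1/3$.} Here $a=1$. Since $(1-\zeta/2)^2\le1-\frac56\zeta$, we get
\[
E\ge\nu+\frac1m-K+\frac56\Lambda\zeta+X^q\Big(\iota\frac{h'}s+(1-\nu)\alpha-\frac K4\alpha^2\Big).
\]
If $\iota=-1$, then $\alpha=2$. Lemma \ref{elem}(a),(b) and $\nu+\varrho=1/3$ give
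\[
E\ge X^q\big(\nu-\tfrac13-\varrho+2-2\nu-K\big)=X^q\big(\tfrac43-K\big)\ge0 .
\]
If $\iota=1$, then $\alpha=0$, and $E\ge0$ is clear when $K\le1/m$. Otherwise
\[
\Lambda\tau=\frac K{\tau X^\eps}\ge\frac1{m\tau}\ge\frac2\pi
\]
by Lemma \ref{elem}(c). Then $\frac56\Lambda\zeta\ge X^qh/(2s)$. Now (\ref{hprop}) and Lemma \ref{elem}(b) yield $E\ge\nu+(\varrho-1/3)X^q\ge0$.

\emph{The case $q>2$, $\nu>1/3$.} Write $j=1/m<1$ and $k=k_0j$, where $k_0=(3\nu-1)/5\le0.1$. We decrease $E$ by replacing $\zeta$ with $0$, $K$ with $j+D$ and $\Lambda$ with $m+D$. We also replace $\iota h'/s$ with $0$ if $\iota=1$ and with $-\varrho$ if $\iota=-1$. The result is affine in $X^q\in[0,1]$. Its values at $X=1$ for $\iota=\pm1$ are
\begin{align*}
E_+&=\nu-2k-k_0^2j-D(1-k)^2-(j+D)k^2,\\
E_-&=1.99-\nu-2k-k_0^2j-(j+2D)(1-k)^2 .
\end{align*}
Its value at $X=0$ is $\nu(1-2k)-k_0^2j-D(1-k)^2$, which is at least $E_+$.

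Both $E_+$ and $E_-$ decrease in $j\in[0,1]$. For $E_+$ this follows from $D<1$, and for $E_-$ from $(1-k)^2\ge0.81>2k_0(1+2D)$. For $j=1$ and $\nu=(1+5k_0)/3$ both are concave in $k_0\in[0,0.1]$. At $k_0=0$ we find $E_+>0.05$ and $E_->0.1$. At $k_0=0.1$ we find $E_+>0.05$ and $E_->0.02$. Hence $E>0$.

\emph{The case $q<2$.} Now $X\ge1$, $1/3\le m<1$, $K\le m+D$ and $\Lambda\le1/m+D$. The coefficient of $X^q$ in $E$ is
\[
\tfrac32(1-\nu)-\tfrac9{16}K\ge\tfrac34-\tfrac9{16}(1+D)>0 .
\]
So we may replace $X^q$ by $1$. For $a=1/2$ this gives
\[
E\ge\tfrac m2+\tfrac32-\nu-\tfrac1{16}(3+D)-\tfrac9{16}(1+D)>0 .
\]
For $a=5/2$ it gives
\[
E\ge\tfrac52m+\tfrac32-\tfrac9{16}\big(m+\tfrac1m+2D\big).
\]
The right-hand side increases with $m$ and exceeds $0.1$ at $m=1/3$.
\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{pairs}
Let $\lambda\ge1$, $q\ge4/3$ and $q\ne2$. Every conjugate pair satisfies
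\[
\int_0^\infty|u(0,x)|^qx^{2\lambda}dx\le C_q^q\int_0^\infty|v(0,x)|^qx^{2\lambda}dx .
\]
\end{Theorem}
\begin{proof}
Let $z\not\equiv0$. We first check that $J\in W^{1,1}_{loc}$ in the open quarter plane. The set where $z\in\partial\Sigma$ or $uv=0$ is a finite union of zero sets of non-trivial analytic functions. It therefore meets almost every coordinate line in a discrete set. Off this set $J$ is $C^1$, and locally
\[
|\nabla J|\le C\big(1+|u|^{q-2}|\nabla u|^2+|v|^{q-2}|\nabla v|^2\big).
\]
For smooth real $f$ the function $|f|^{q-2}|\nabla f|^2$ is locally integrable on $\{f\ne0\}$. For $q<2$ one sees this by testing $\Delta(f^2+\delta)^{q/2}$ against a cutoff function and letting $\delta\to0$. Since $J$ is continuous, it is absolutely continuous on almost every coordinate line, and so $J\in W^{1,1}_{loc}$.

By Lemmas \ref{div}, \ref{inner} and \ref{outer} we have $\Div J\ge0$ almost everywhere. Moreover, (\ref{decay}) implies
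\[
|J|\le C(1+t/x)(1+t+x)^{-qd}.
\]
Apply the divergence theorem to $x^{2\lambda}J$ on $(\delta',N)\times(\delta,N)$. Let $\delta'\to0$, then $\delta\to0$, and then $N\to\infty$. The flux through $x=\delta$ is $O(\delta^{2\lambda-1})$. The fluxes through $x=N$ and $t=N$ are $O(N^{d-qd})$. Since $J^1=U$ at $t=0$, we obtain
\[
\int_0^\infty U(z(0,x))\,x^{2\lambda}dx\le0 .
\]
The claim follows from $U\ge V$ and $\tau=1/C_q$.
\end{proof}

\section{Radial Riesz Transforms}
\subsection{Hankel Transforms and the Conjugate Operator}

We write $L^p_\lambda=L^p((0,\infty),x^{2\lambda}dx)$. In terms of the Bessel functions $J_\beta$ define
\[
k_i(y)=y^{1/2-\lambda}J_{\lambda-1/2+i}(y),\qquad
\cH_if(x)=\int_0^\infty k_i(xy)f(y)\,y^{2\lambda}dy,\qquad i=0,1 .
\]
The Hankel transforms $\cH_0$ and $\cH_1$ are self-adjoint and unitary on $L^2_\lambda$. Their kernels satisfy
\begin{equation}\label{bessel}
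k_0'=-k_1,\qquad k_1'+\frac{2\lambda}yk_1=k_0,
\end{equation}
see \cite{W,MS}. The Bessel conjugate operator is the unitary operator $R_\lambda=-\cH_1\cH_0$. Its adjoint is $R_\lambda^*=-\cH_0\cH_1$.

\begin{Lemma}\label{ext}
For every real $g\in C_c^\infty(0,\infty)$ there is a conjugate pair with $v(0,\cdot)=g$ and $u(0,\cdot)=R_\lambda^*g$.
\end{Lemma}
\begin{proof}
Let $\phi=\cH_1g$ and put
\[
u=-\int_0^\infty e^{-ty}k_0(xy)\phi(y)y^{2\lambda}dy,\qquad
v=\int_0^\infty e^{-ty}k_1(xy)\phi(y)y^{2\lambda}dy .
\]
The boundary values are as stated, and (\ref{CR}) follows from (\ref{bessel}). The integrals converge for complex $t,x$ with $|\operatorname{Im}x|<\operatorname{Re}t$, which gives analyticity.

It remains to verify (\ref{decay}). The kernels and their derivatives are bounded. Repeated integration by parts with (\ref{bessel}) shows that $\phi$ is smooth on $[0,\infty)$ and decreases rapidly together with its derivatives. Split the integrals by a smooth dyadic partition of unity in $y$ and integrate by parts in the same way. For every $N$, the piece with $y\sim2^l$ is
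\[
O\big(2^{ld}(1+2^l(1+t+x))^{-N}\big),
\]
and its gradient obeys this bound with an extra factor $2^l$. Summation over $l\in\mathbb Z$ gives (\ref{decay}).
\end{proof}

For the lower bound we use that $R_\lambda$ commutes with dilations. By Weber's formula for the Mellin transform of a Bessel function \cite[Section 13.24]{W}, it multiplies the Mellin transform $\int_0^\infty x^{\zeta-1}f(x)\,dx$ of $f\in C_c^\infty(0,\infty)$ by $-M_d(\zeta)$, where
\[
M_d(\zeta)=\frac{\Gamma(\frac{\zeta+1}2)\,\Gamma(\frac{d-\zeta}2)}{\Gamma(\frac\zeta2)\,\Gamma(\frac{d+1-\zeta}2)},\qquad 0<\operatorname{Re}\zeta<d .
\]
The map $f\mapsto e^{dy/p}f(e^y)$ is an isometry from $L^p_\lambda$ onto $L^p(\R)$. Hence the norm of $R_\lambda$ on $L^p_\lambda$ equals the $L^p(\R)$ Fourier multiplier norm of $\xi\mapsto M_d(d/p+i\xi)$. Recall that multiplier norms are invariant under dilations, and that they are lower semicontinuous under bounded almost everywhere convergence.

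\subsection{The Norm of the Conjugate Operator}

\begin{Theorem}\label{main}
Let $\lambda\ge1$ and $1<p\le4$. Then
\[
\|R_\lambda\|_{L^p_\lambda\to L^p_\lambda}=\cot\frac{\pi}{2p^*}.
\]
\end{Theorem}
\begin{proof}
The case $p=2$ is clear. Otherwise let $q=p'\ge4/3$. By Lemma \ref{ext} and Theorem \ref{pairs},
\[
\|R^*_\lambda g\|_{L^q_\lambda}\le C_q\|g\|_{L^q_\lambda}\qquad\mbox{for all real }g\in C_c^\infty(0,\infty).
\]
By density and duality, $R_\lambda$ has norm at most $C_q=C_p$ on real $L^p_\lambda$. A real operator on an $L^p$ space has the same norm on complex-valued functions.

Stirling's formula shows that $M_d(d/p+i\xi)\to\pm i$ as $\xi\to\pm\infty$. So the dilates of this multiplier converge boundedly to $i\sgn\xi$, whose multiplier norm is $C_p$ by \cite{P}. This proves the reverse inequality.
\end{proof}

\begin{Remark}
The assumption $\lambda\ge1$, that is $\nu\le1/2$, enters both Lemma \ref{inner} and Lemma \ref{outer}. For $\nu=1$, which corresponds to the plane, and $q>2$, the function $Z_1$ is negative for small negative $\theta$. Our choice of $Y$ then fails for large $s$. We make no claim for $0<\lambda<1$.
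\end{Remark}

\subsection{Radial Functions and the Laplacian with Drift}

Let $d$ be an integer and $\lambda=(d-1)/2$. If $F(y)=f(|y|)$ on $\R^d$, then
\[
\mathbf RF(y)=(R_\lambda f)(|y|)\,\frac y{|y|}.
\]
For $p\ge3$ and $d\ge2$, Ba\~nuelos and Os\k{e}kowski \cite[Theorem 1.1]{BO1} proved that $C_p$ is the best constant in the inequality $\||\mathbf RF|\|_p\le C\|F\|_p$ for radial $F$. Theorem \ref{main} supplies all the remaining exponents when $d\ge3$.

\begin{Cor}\label{radial}
Let $d\ge3$ and $1<p<\infty$. Every radial $F\in L^p(\R^d)$ satisfies
\[
\Big\|\Big(\sum_{j=1}^d|R_jF|^2\Big)^{1/2}\Big\|_p\le\cot\Big(\frac\pi{2p^*}\Big)\|F\|_p ,
\]
where $R_1,\dots,R_d$ are the Riesz transforms. The constant is best possible.
\end{Cor}

Without the symmetry assumption this inequality is false for every $p\ne2$ \cite{BO2,DP}. Finally, letting the dimension tend to infinity gives a sharp result for a measure of exponential growth.

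\begin{Cor}
For $1<p<\infty$ the Riesz transform $\partial(-\partial^2-\partial)^{-1/2}$ has norm $\cot(\pi/2p^*)$ on $L^p(\R,e^ydy)$.
\end{Cor}
\begin{proof}
The operator multiplies $e^{-\zeta y}$ by $-(\zeta/(1-\zeta))^{1/2}$ for $0<\operatorname{Re}\zeta<1$. Its norm is therefore the $L^p(\R)$ multiplier norm of
\[
M_\infty(\xi)=\Big(\frac{1/p+i\xi}{1/p'-i\xi}\Big)^{1/2}.
\]
By Stirling's formula, $M_d(d/p+id\xi)\to M_\infty(\xi)$ as $d\to\infty$. These multipliers have norm $C_p$ by Corollary \ref{radial}, and in particular they are uniformly bounded. So $M_\infty$ has norm at most $C_p$. Since $M_\infty(\xi)\to\pm i$ as $\xi\to\pm\infty$, equality follows as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
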